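\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[The most symmetric hypersurfaces in characteristic zero]{The Most Symmetric Smooth Hypersurfaces \\ over Fields of Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
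Given a field $k$ of characteristic zero and a degree $d\geq 3$, we find the largest number of $k$-automorphisms of a smooth hypersurface of degree $d$ in every sufficiently large dimension. Over number fields, $p$-adic fields and the real numbers, we obtain the answer in a range of dimensions that does not depend on $d$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how many automorphisms a smooth hypersurface can have when the automorphisms are required to be defined over the ground field. For a field $k$ of characteristic zero, let $M_k(n,d)$ be the largest order of the group of $k$-automorphisms of a smooth hypersurface $X\subset\mathbb{P}^{n+1}_k$ of degree $d\geq 3$. We compute $M_k(n,d)$ for every $k$ and $d$ once $n$ is large.

Matsumura and Monsky \cite{MM63} proved that for $n\geq 2$ and $(n,d)\neq(2,4)$ the automorphism group of $X$ is finite and linear. Bounds for its order over $\mathbb{C}$ were given by Howard and Sommese \cite{HS81} and by Szab\'o \cite{Sza96}. The exact value of $M_{\mathbb{C}}(n,d)$ was found recently by Yang, Yu and Zhu \cite{YYZ24} and, independently, by Esser and Li \cite{EL25}. Apart from a few cases with $n\leq 4$ it equals $d^{n+1}(n+2)!$, and it is attained by the Fermat hypersurface.

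This settles the question when $k$ contains the $d$th roots of unity. Much less is known over other fields. For cubic surfaces, Yasinsky \cite{Yas22} treated the real case, Smith \cite{Smi24} found all the groups that act over each field of characteristic zero, and Vikulova \cite{Vik24} found the largest one over every field. Twisted forms of Fermat hypersurfaces are studied in \cite{LV26}. To our knowledge, $M_{\QQ}(n,d)$ and $M_{\RR}(n,d)$ have not been determined for any $n\geq 3$.

Put $N=n+2$, and let $w$ be the number of $d$th roots of unity in $k$. The Fermat hypersurface has $w^{N-1}N!$ automorphisms over $k$. Our first theorem says exactly when one can do better.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $k$ be a field of characteristic zero, let $d\geq 3$, and let $n\geq c_0d^4$. Then $M_k(n,d)$ is given by the table. The last two columns give a group of that order and a hypersurface on which it acts.
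\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Condition} & $M_k(n,d)$ & \textbf{Group} & \textbf{Hypersurface}\\
\hline
$w>1$ & $w^{N-1}N!$ & $C_w^{N-1}\rtimes S_N$ & Eq. \ref{eq:fermat}\\
\hline
$w=1$, $\gcd(d-1,N+1)=1$ & $(N+1)!$ & $S_{N+1}$ & Eq. \ref{eq:clebsch}\\
\hline
$w=1$, $\gcd(d-1,N+1)>1$ & $N!$ & $S_N$ & Eq. \ref{eq:fermat}\\
\hline
\end{tabular}
\end{center}
Any automorphism group of order greater than $w^{N-1}N!$ is isomorphic to $A_{N+1}$ or $S_{N+1}$. If $k$ is finitely generated over $\QQ$ or over $\QQ_p$, then the same conclusions hold for all $d\geq 3$ and all $n\geq n_0(k)$, where $n_0(k)$ depends only on $k$.
\end{thm}

\begin{remark}
Over $\QQ$, the first row covers the even degrees and the other two cover the odd degrees. For instance, $M_{\QQ}(n,3)$ equals $(n+3)!$ for large even $n$ and $(n+2)!$ for large odd $n$. The case of even degree over $\QQ$ is close to Friedland's theorem \cite{Fri97} that finite subgroups of $\GL_N(\QQ)$ have order at most $2^NN!$ for large $N$.
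\end{remark}

Over the real numbers there is a third competitor, a twisted form of the Fermat hypersurface. Our second theorem shows that there are no others.

\begin{thm}\label{thm:real}
There is an absolute constant $n_0$ such that, for all $n\geq n_0$ and all $d\geq 3$,
\[
M_{\RR}(n,d)=\max\bigl\{M_{\QQ}(n,d),\ (2d)^m\,m!\bigr\},\qquad m=\lfloor N/2\rfloor .
\]
\end{thm}

\begin{remark}
By Stirling's formula, the second term overtakes the first near $d=N/e$ for odd $d$ and near $d=4N/e$ for even $d$. So a lower bound on $n$ that works for all fields in Theorem \ref{thm:main} must grow at least linearly with $d$. We have not computed $c_0$ or $n_0$, and we make no claim in small dimensions. The classification of finite simple groups is used in Lemma \ref{lem:primitive}.
\end{remark}

Section 2 collects the facts about finite groups that we need. In Section 3 we construct the extremal hypersurfaces, bound the order of an automorphism group over any field, and deduce Theorem \ref{thm:main}. Section 4 specializes to the real numbers and proves Theorem \ref{thm:real}.

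\section{Preliminaries}

The field $k$ always has characteristic zero, and $n,d\geq 3$. Let $F$ be a form of degree $d$ in $N$ variables over $k$, viewed as a function on $V=\bar k^N$. The hypersurface $X=\{F=0\}$ is smooth if and only if the differential $dF_v$ is nonzero for every nonzero $v\in V$. In that case the group $G=\Aut(X)$ of $k$-automorphisms is a finite subgroup of $\PGL_N(k)$ by \cite{MM63}. We write
\[
\wt G=\{g\in\GL(V)\mid F\circ g=F \text{ and the class of } g \text{ lies in } G\}.
\]
This is a central extension of $G$ by the $d$th roots of unity.

\subsection{Group theoretic notation}
\begin{itemize}
\item $C_m$, $S_m$ and $A_m$ are the cyclic, symmetric and alternating groups, and $\Alt(\Delta)$ is the alternating group of a set $\Delta$.
\item The \emph{standard representation} of $S_m$ or $A_m$ is the nontrivial summand, of degree $m-1$, of the permutation representation.
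\item $\mu_m\subset\bar k^\times$ is the group of $m$th roots of unity.
\item The letter $c$ denotes a positive absolute constant, which may change from one occurrence to the next.
\end{itemize}

\subsection{Permutation groups}
Let $\Pi$ be a finite permutation group. A \emph{cluster} of $\Pi$ is a nontrivial orbit of the subgroup generated by the $3$-cycles in $\Pi$. A transitive group generated by $3$-cycles is alternating, so $\Pi$ contains $\Alt(\Delta)$ for each cluster $\Delta$. The next lemma is Bochert's classical argument; see \cite[Section 3.3]{DM96}.

\begin{lem}\label{lem:bochert}
A permutation group of degree $l$ that contains no $3$-cycle has order at most $l^{l/2}$.
\end{lem}
\begin{proof}
Let $B$ be a smallest set of points with trivial pointwise stabilizer. It suffices to show that $|B|\leq l/2$. If not, the complement of $B$ is smaller than $B$, so some $g\neq 1$ has support in $B$. Choose $i$ in the support of $g$, and choose $h\neq 1$ fixing $B\setminus\{i\}$ pointwise. The supports of $g$ and $h$ meet exactly in $i$, so their commutator is a $3$-cycle.
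\end{proof}

\subsection{Linear groups}
We use two known facts about a quasisimple group $L$ with a nontrivial irreducible representation of degree $a$ in characteristic zero.
\begin{itemize}
\item[(a)] If $L/Z(L)$ is not alternating, then $|\Aut(L)|\leq c^a$. Indeed, for a group of Lie type of rank $r$ over $\mathbb{F}_q$ we have $a\geq q^{r/c}$ by \cite{LS74}, while $|\Aut(L)|\leq q^{cr^2}$. There are finitely many sporadic groups.
\item[(b)] If $L/Z(L)\cong A_m$ with $m$ sufficiently large, then either $a\geq 2m$ or the representation is the standard representation of $A_m$. See \cite{Ras77} for linear representations and \cite{Wag77} for spin representations.
\end{itemize}
In particular, $|\Aut(L)|\leq c^aa!$ in all cases. The following lemma is a rough form of the bounds of Weisfeiler \cite{Wei84} and Collins \cite{Col08} for primitive groups. We include the proof because our hypothesis is weaker than primitivity.

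\begin{lem}\label{lem:primitive}
Let $H\subset\GL_b(\bar k)$ be a finite group all of whose characteristic subgroups act isotypically, and let $\overline H$ be its image in $\PGL_b(\bar k)$. Then one of the following holds.
\begin{itemize}
\item[(i)] $|\overline H|\leq c^bb^{b/2}$.
\item[(ii)] $b\geq 6$, the group $H$ has a normal subgroup $A_{b+1}$ acting by the standard representation, and $\overline H$ is $A_{b+1}$ or $S_{b+1}$.
\end{itemize}
In both cases $|\overline H|\leq c^bb!$.
\end{lem}
\begin{proof}
Let $Z$ be the group of scalars in $H$. By hypothesis, $Z$ contains every characteristic abelian subgroup of $H$. Let $\Phi$ be the Fitting subgroup of $H$, and let $L_1,\dots,L_u$ be the components. The generalized Fitting subgroup $\Phi L_1\cdots L_u$ contains its centralizer \cite[31.13]{Asc00}, so this centralizer is $Z$. Hence
\[
|\overline H|\leq \gamma\cdot u!\cdot\prod_i|\Aut(L_i)|,
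\]
where $\gamma$ is the number of automorphisms of $\Phi$ that are trivial on $Z$.

If $\Phi$ had nilpotency class at least $3$, the second to last nontrivial term of its lower central series would be abelian, characteristic and not central. So $\Phi/Z$ is abelian. Since $Z$ is the center of $\Phi$, the elements of $\Phi\setminus Z$ have trace zero, and therefore $|\Phi/Z|\leq b^2$. The group $\Phi/Z$ is then generated by at most $2\log_2b$ elements, so $\gamma\leq (b^2)^{2\log_2b+1}\leq c^b$.

The group $L_1\cdots L_u$ acts isotypically. Its irreducible constituent is a tensor product of representations of the $L_i$, of degrees $a_i\geq 2$, and $a_1\cdots a_u$ divides $b$. Thus $u\leq\log_2b$. Unless $u=1$ and $a_1=b$, we have $\sum a_i\leq b/2+2$, and (i) follows from $|\Aut(L_i)|\leq c^{a_i}a_i!$.

Suppose $u=1$ and $a_1=b$. By (a), assertion (i) holds unless $L_1/Z(L_1)\cong A_m$ with $m$ large and $m>b/2$. In that case (b) shows that $L_1=A_{b+1}$ acts by the standard representation. By Schur's lemma, $\overline H$ embeds in $\Aut(L_1)=S_{b+1}$.
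\end{proof}

\section{The Largest Groups}

\subsection{Three constructions}

\begin{example}\label{ex:fermat}
The Fermat hypersurface
\begin{equation}\label{eq:fermat}
x_1^d+\dots+x_N^d=0
\end{equation}
is preserved by permuting the coordinates and by scaling them by elements of $\mu_d\cap k$. This gives a group $C_w^{N-1}\rtimes S_N$ of $k$-automorphisms. We denote its order by
\[
T=w^{N-1}N!.
\]
\end{example}

\begin{example}\label{ex:dihedral}
Let $k=\RR$ and $m=\lfloor N/2\rfloor$. Write $z_i=x_{2i-1}+\sqrt{-1}\,x_{2i}$, and let
\[
F=\operatorname{Re}(z_1^d)+\dots+\operatorname{Re}(z_m^d)+(N-2m)\,x_N^d .
\]
This is the twist of the Fermat form by the cocycle that exchanges the coordinates in pairs. For $(n,d)=(2,3)$ it is the twist used in \cite{Smi24} to realize a group of order $72$.

The form $\operatorname{Re}(z^d)$ is fixed by a dihedral group of order $2d$. So $F$ is fixed by a wreath product of order $(2d)^mm!$ in $\GL_N(\RR)$. This group embeds in $\PGL_N(\RR)$ unless $N$ and $d$ are both even. In that case it contains $-1$, but multiplying every $z_i$ by $\exp(\pi\sqrt{-1}/d)$ sends $F$ to $-F$ and restores the lost factor of $2$. Hence $M_{\RR}(n,d)\geq(2d)^mm!$.
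\end{example}

\begin{example}\label{ex:clebsch}
Let $\kappa=(d-1)/(N+1)$, and define symmetric forms $F_i$ over $\QQ$ by
\[
f(z)=\prod_{i=0}^{N}(1-x_iz)^{\kappa}=\sum_{i\geq 0}F_i(x_0,\dots,x_N)\,z^i .
\]
The group $S_{N+1}$ acts on the hypersurface
\begin{equation}\label{eq:clebsch}
F_d(x_0,\dots,x_N)=x_0+\dots+x_N=0.
\end{equation}
For $(n,d)=(2,3)$ this is the Clebsch cubic surface.
\end{example}

The partial derivatives of $F_d$ are Dunkl's singular polynomials \cite{Dun98}. Their common zeros were found by Chmutova and Etingof \cite{CE03}, and we follow their argument in part (i) below.

\begin{prop}\label{prop:gcd}
\leavevmode
\begin{itemize}
\item[(i)] If $\gcd(d-1,N+1)=1$, then Equation \ref{eq:clebsch} defines a smooth hypersurface.
\item[(ii)] If $\gcd(d-1,N+1)>1$, then no $A_{N+1}$-invariant form of degree $d$ on the standard representation defines a smooth hypersurface.
\end{itemize}
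\end{prop}
\begin{proof}
(i) We have $\partial f/\partial x_i=-\kappa zf/(1-x_iz)$ and
\[
\sum_i \frac{f}{1-x_iz}=(N+1)f-\frac{zf'}{\kappa}.
\]
The right side has no term in $z^{d-1}$, so $\sum_i\partial F_d/\partial x_i=0$. Hence all the derivatives $\partial F_d/\partial x_i$ vanish at a singular point $x$ of the hypersurface.

Fix such a point. Let $h(u)=u^{d-1}f(1/u)\in\bar k((1/u))$, and let $p(u)$ be the polynomial part of $h$. Then $\partial F_d/\partial x_i=-\kappa\,p(x_i)$, so $p$ vanishes at every $x_i$. Since $h'/h=\kappa\sum_i(u-x_i)^{-1}$, the series $p'-ph'/h$ is a polynomial. It also equals $(p-h)'-(p-h)h'/h$, which involves only negative powers of $u$. Therefore $p'/p=h'/h$. Taking residues, we see that $\kappa$ times the multiplicity of each value among the $x_i$ is an integer. As $\gcd(d-1,N+1)=1$, all the $x_i$ are equal, and so $x=0$.

(ii) Let $F$ be an invariant form, and let $\ell$ be a prime dividing $d-1$ and $N+1$. Let $v$ be a vector in which each element of $\mu_\ell$ occurs $(N+1)/\ell$ times as a coordinate. The stabilizer in $S_{N+1}$ of the line through $v$ is the transitive group $S_{(N+1)/\ell}\wr C_\ell$. Its intersection $S$ with $A_{N+1}$ is still transitive. Indeed, if $N+1=\ell$ it is generated by a cycle of odd length, and otherwise a point stabilizer contains a transposition. Each element of $S$ multiplies $v$ by an element of $\mu_\ell$. Since $\ell$ divides $d-1$, the linear form $dF_v$ is $S$-invariant. A transitive group fixes no nonzero linear form on the standard representation, so $dF_v=0$.
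\end{proof}

\subsection{Diagonal subgroups}
For the rest of the paper $X$ is smooth, $G=\Aut(X)$, and $N$ is larger than a suitable absolute constant. Part (i) of the next lemma is proved in \cite{YYZ24}. The other two parts take the ground field into account.

\begin{lem}\label{lem:diagonal}
Let $V=W_1\oplus\dots\oplus W_r$ with all $W_i\neq 0$. Let $A$ be a subgroup of $G$ whose elements act by a scalar on each $W_i$.
\begin{itemize}
\item[(i)] We have $|A|\leq d^{r-1}$.
\item[(ii)] Suppose $k$ is finitely generated over $\QQ$ or $\QQ_p$. There is a constant $C(k)$, depending only on $k$, such that $|A|\leq C(k)^{r-1}$ and $k$ contains at most $C(k)$ roots of unity.
\item[(iii)] Suppose $k=\RR$, and complex conjugation preserves $r_1$ of the summands and exchanges the others in $r_2$ pairs. Then $|A|\leq 2^{\max(r_1-1,0)}d^{r_2}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $B\subset\GL(V)$ be a finite group that fixes $F$ and acts on each $W_i$ through a character $\chi_i$. For nonzero $v\in W_i$, the form $dF_v$ is nonzero on some $W_{i'}$, and then $\chi_i^{d-1}\chi_{i'}=1$. Suppose that every $\chi_i$ is among $1,\chi_1^{\pm1},\dots,\chi_a^{\pm1}$. Then the character group of $B$ is a quotient of the cokernel of an $a\times a$ matrix $(d-1)I+J$, where each row of $J$ has at most one nonzero entry, equal to $\pm1$. This matrix is nonsingular because $d-1>1$. Hadamard's inequality gives
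\begin{equation}\label{eq:det}
|B|\leq d^a .
\end{equation}

(i) Apply \eqref{eq:det} to the preimage of $A$ in $\wt G$, which has order $d|A|$.

(ii) The algebraic closure of $\QQ$ or $\QQ_p$ in $k$ is a finite extension. So there are a prime $p$, integers $a_1,a_2\geq 2$, and elements $\sigma_1,\sigma_2\in\Gal(\bar k/k)$ with the following properties. The element $\sigma_1$, a Frobenius, raises roots of unity of order prime to $p$ to the power $a_1$. The element $\sigma_2$ raises roots of unity of $p$-power order to the power $a_2$. Put $C(k)=(a_1+1)(a_2+1)$.

Let $S$ be a $k$-torus. Each $\sigma_i$ acts on the cocharacter lattice of $S$ by a matrix $R_i$ of finite order. The prime-to-$p$ torsion and the $p$-primary torsion of $S(k)$ have orders at most $|\det(a_iR_i-1)|\leq(a_i+1)^{\dim S}$, for $i=1$ and $i=2$ respectively. So $S(k)$ has at most $C(k)^{\dim S}$ torsion points; compare \cite{Ser07}. Taking $S=\mathbb{G}_m$ bounds the roots of unity. The lifts to $\GL_N(k)$ of the elements of $A$ span an \'etale $k$-algebra $E$ of dimension at most $r$. Taking $S=R_{E/k}(\mathbb{G}_m)/\mathbb{G}_m$ bounds $|A|$.

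(iii) Each element of $A$ has exactly two real lifts of finite order. They send $F$ to $\pm F$, act by $\pm1$ on the real summands, and act by inverse scalars on conjugate summands. If $r_1=0$, the lifts that fix $F$ form a group of order at least $|A|$, and \eqref{eq:det} applies with $a=r_2$.

Suppose $r_1=1$, with real summand $W$, and lift $A$ so that it acts trivially on $W$. If $F|_W\neq0$, these lifts fix $F$, and again $|A|\leq d^{r_2}$. If $F|_W=0$, take a nonzero $v\in W$. Then $dF_v$ is nonzero on some other summand, and the lifts that fix $F$ act trivially on that summand. Hence $|A|\leq 2d^{r_2-1}\leq d^{r_2}$.

If $r_1>1$, a subgroup of index at most $2^{r_1-1}$ acts by scalars on the sum of the real summands, and the previous case applies to it.
\end{proof}

\subsection{Blocks and clusters}\label{sec:blocks}
As in \cite{Col07,YYZ24}, we start from a system of imprimitivity. Let $\tau$ be the identity of $V$. If $k=\RR$, we also allow $\tau$ to be complex conjugation, which normalizes $\wt G$. This second choice will be made in Section 4.

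Choose a direct sum decomposition of $V$ into nonzero subspaces that are permuted by $\wt G$ and $\tau$, with as many summands as possible. We call the summands \emph{blocks}. For a block $W$, let $H_W\subset\GL(W)$ be the image of its stabilizer in $\wt G$. The isotypic components of a characteristic subgroup of $H_W$ are permuted by the stabilizer of $W$ in $\wt G\langle\tau\rangle$. By maximality there is only one such component, so Lemma \ref{lem:primitive} applies to $H_W$. We call $W$ \emph{standard} if $\tau W=W$ and case (ii) of that lemma holds.

A \emph{cell} is a subspace $W+\tau W$, where $W$ is a block. It is \emph{double} if $\tau W\neq W$. The group $G$ permutes the cells. A \emph{line} is a cell of dimension $1$, and a \emph{plane} is a double cell of dimension $2$. If $\tau$ is the identity, then the cells are the blocks and there are no planes.

Let $G_0$ be the normal subgroup of $G$ whose elements preserve every block that is not a line and act on it by a scalar. Let $\Pi$ be the permutation group that $G_0$ induces on the set of lines. The kernel $D$ of $G_0\to\Pi$ consists of the elements that act by a scalar on every block. Let $\wt D$ be its preimage in $\wt G$. Since $G_0$ is normal, $G$ permutes the clusters of $\Pi$.

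A cluster is \emph{large} if it has at least $\sqrt N$ lines. A \emph{large part} of $V$ is either the span of a large cluster or a standard block of dimension at least $\sqrt N$. We use the following notation.
\begin{itemize}
\item $s$ is the number of large parts, and $P$ is the sum of their dimensions.
\item $t$ is the number of planes.
\item $j=N-P-2t$ is the total dimension of the other cells, which we call \emph{residual}.
\item $D_0$ is the subgroup of $D$ that acts by a scalar on each large part.
\end{itemize}
Note that $s\leq\sqrt N$.

\begin{lem}\label{lem:cluster}
Let $\Delta$ be a large cluster.
\begin{itemize}
\item[(i)] There is a subgroup $L_\Delta\subset\wt G$ that induces $\Alt(\Delta)$ on $\Delta$ and acts trivially on all other blocks.
\item[(ii)] There is an integer $\nu_\Delta\geq 1$ with the following properties. For $\alpha\in\mu_{\nu_\Delta}$, the group $\wt D$ contains the element that acts by $\alpha$ and $\alpha^{-1}$ on any two given lines of $\Delta$ and trivially on all other blocks. For $\delta\in\wt D$, the ratios of the eigenvalues of $\delta$ on the lines of $\Delta$ lie in $\mu_{\nu_\Delta}$.
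\item[(iii)] We have $\mu_{\nu_\Delta}\subset k$, and $\nu_\Delta$ divides $d$ or $d-1$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The preimage of $\Alt(\Delta)\subset\Pi$ in $\wt G$ acts by scalars on each block outside $\Delta$. Let $L_\Delta$ be its commutator subgroup.

(ii) The values of $\alpha$ for which $\wt D$ contains the element described form a finite group $\mu_{\nu_\Delta}$. It does not depend on the two lines, since $L_\Delta$ is $2$-transitive on $\Delta$. Let $\delta\in\wt D$ have eigenvalues $\delta_i$ on the lines $i\in\Delta$. Choose $g\in L_\Delta$ inducing a $3$-cycle that sends $i$ to $i'$. Then $\varepsilon=g\delta g^{-1}\delta^{-1}$ is trivial outside three lines and has eigenvalue $\alpha=\delta_i/\delta_{i'}$ on $i'$. Choose $g'\in L_\Delta$ inducing a $3$-cycle on $i'$ and two new lines. Then $g'\varepsilon g'^{-1}\varepsilon^{-1}$ acts by $\alpha$ and $\alpha^{-1}$ on two lines and trivially elsewhere. So $\alpha\in\mu_{\nu_\Delta}$.

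(iii) Let $\alpha$ generate $\mu_{\nu_\Delta}$. We may assume $\alpha\neq1$. By (ii), $\wt D$ contains an element with eigenvalues $\alpha^{-2},\alpha,\alpha,1,\dots,1$. Some multiple of it, by a scalar $\lambda$ say, lies in $\GL_N(k)$. The characteristic polynomial of this multiple has exactly two multiple roots, $\lambda$ and $\lambda\alpha$, and their multiplicities differ. Both are therefore fixed by $\Gal(\bar k/k)$, so $\alpha\in k$.

Use coordinates adapted to the blocks, with $x_1$ the coordinate on a line of $\Delta$. By smoothness, $F$ contains a monomial $x_1^{d-1}y$ for some coordinate $y$. Multiply $x_1$ by $\alpha$, and multiply a coordinate of $\Delta$ different from $x_1$ and $y$ by $\alpha^{-1}$. This fixes $F$, so $\alpha^d=1$ if $y=x_1$, and $\alpha^{d-1}=1$ otherwise.
\end{proof}

We call a large cluster \emph{good} if $\nu_\Delta$ divides $d$, in which case $\nu_\Delta$ divides $w$. Otherwise we call it \emph{bad}. Smoothness limits the size of the bad clusters.

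\begin{lem}\label{lem:bad}
Let $w'$ be the number of $(d-1)$th roots of unity in $k$. Then
\[
\prod_{\Delta\ \mathrm{bad}}\nu_\Delta^{|\Delta|-1}\leq (w')^{N-P+2s}.
\]
Moreover, every bad cluster has at most $N-P+s+2$ lines.
\end{lem}
\begin{proof}
Let $\ell$ be a prime dividing $d-1$, and let $\mathcal B$ be the set of large clusters with $\ell\mid\nu_\Delta$. Remove two lines from each cluster in $\mathcal B$, and let $U$ be the span of the remaining lines of these clusters. We claim that
\begin{equation}\label{eq:U}
\dim U\leq N-P+s .
\end{equation}
The second assertion follows at once. The claim also gives $\sum_{\Delta\in\mathcal B}(|\Delta|-1)\leq N-P+2s$. Since $\nu_\Delta$ divides $w'$ for bad $\Delta$, the first assertion follows by comparing $\ell$-adic valuations for each $\ell$.

To prove the claim, let $u\in U$. We examine the restriction of $dF_u$ to each large part.

\textbf{Case 1}: A cluster in $\mathcal B$. By Lemma \ref{lem:cluster}(ii), in any monomial of $F$ the exponents of the coordinates of such a cluster are congruent to one another modulo $\ell$. Let $x$ be one of these coordinates. A monomial that contributes to $(\partial F/\partial x)(u)$ involves only $x$ and the coordinates of $U$. It omits a coordinate from each cluster in $\mathcal B$, so all its exponents are divisible by $\ell$. This is impossible, as $\ell\nmid d$. Hence the restriction is zero.

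\textbf{Case 2}: A large cluster $\Delta\notin\mathcal B$. The group $L_\Delta$ fixes $u$, so the restriction is $L_\Delta$-invariant. As $L_\Delta$ is transitive on $\Delta$, the invariant linear forms on the span of $\Delta$ form a space of dimension at most $1$.

\textbf{Case 3}: A standard block $W$ of dimension $b\geq\sqrt N$. Call a subgroup of the stabilizer of $W$ in $\wt G$ \emph{full} if its image in $\PGL(W)$ contains $A_{b+1}$. The commutator subgroup of a full group is full. The subgroup of the stabilizer that preserves every large cluster is normal, of index at most $s!\leq b!$, so it is full. Its commutator subgroup permutes each large cluster evenly. Multiplying by elements of the groups $L_\Delta$, we see that the subgroup preserving every line of every large cluster is full. The commutator subgroup of the latter fixes $u$ and acts irreducibly on $W$. Hence the restriction is zero.

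Thus $u\mapsto dF_u$ maps $U$ into a fixed space of dimension at most $N-P+s$. It is given by homogeneous polynomials and vanishes only at $u=0$. This proves \eqref{eq:U}.
\end{proof}

\begin{prop}\label{prop:bound}
We have
\[
|G|\leq s!\cdot\prod_{\Delta}\nu_\Delta^{|\Delta|-1}|\Delta|!\cdot\prod_W(\dim W+1)!\cdot 2^t\,t!\cdot|D_0|\cdot\rho ,
\]
where $\Delta$ runs over the large clusters, $W$ runs over the standard blocks of dimension at least $\sqrt N$, and
\[
\rho\leq c^j\min\{N^{j/2},\,j!\}.
\]
\end{prop}
\begin{proof}
Attach to the cell $W+\tau W$ the number $h=|\overline H_W|$ if it is not double, and $h=2|\overline H_W|$ if it is. An element of $G$ that acts by a scalar on $W$ also does so on $\tau W$. Hence $[G:G_0]$ is at most the product of the numbers $h$ over the cells that are not lines, times the number of permutations that $G$ induces on these cells. Let $\Pi'\subset\Pi$ be the subgroup fixing every line of every large cluster. Its index is at most $\prod|\Delta|!$ times the number of permutations of the large clusters. Finally, $[D:D_0]\leq\prod\nu_\Delta^{|\Delta|-1}$ by Lemma \ref{lem:cluster}(ii). So the inequality holds with
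\[
\rho=|\Pi'|\cdot u!\cdot h_1\cdots h_u,
\]
where $h_1,\dots,h_u$ belong to the residual cells that are not lines.

Let these cells have dimensions $a_1,\dots,a_u$, and let $l$ be the number of residual lines. Lemma \ref{lem:primitive} gives $h_i\leq c^{a_i}a_i!$. Hence $\rho\leq c^j\,l!\,u!\prod a_i!\leq c^jj!$.

For the other bound we use the inequality
\begin{equation}\label{eq:small}
N\cdot a!\leq c^aN^{a/2}\qquad\text{for }2\leq a\leq\sqrt N .
\end{equation}
This is clear for $a\leq3$. For $4\leq a\leq N^{1/4}$ we have $N\cdot a!\leq N^{1+a/4}\leq N^{a/2}$. For larger $a$ we have $N\leq a^4\leq16^a$ and $a!\leq N^{a/2}$.

If $a_i<\sqrt N$, then \eqref{eq:small} gives $Nh_i\leq c^{a_i}N^{a_i/2}$. If $a_i\geq\sqrt N$, then the cell is double or is a block that is not standard. In both cases $h_i\leq c^{a_i}a_i^{a_i/2}$ by Lemma \ref{lem:primitive}, and $N\leq4^{a_i}$, so the same estimate holds. Since $u!\leq N^u$, we get $u!\prod h_i\leq(c\sqrt N)^{j-l}$.

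The subgroup of $\Pi'$ that fixes every line of every cluster has index at most $\prod(N\cdot|\Delta|!)$, where the product is over the clusters that are not large. This subgroup acts faithfully on the lines outside the clusters and contains no $3$-cycle. By \eqref{eq:small} and Lemma \ref{lem:bochert}, $|\Pi'|\leq(c\sqrt N)^l$.
\end{proof}

We will combine this bound with two elementary estimates. If $s\geq1$ and the large parts have dimensions $P_1,\dots,P_s$, then
\begin{equation}\label{eq:factorials}
P_1!\cdots P_s!\leq2^{-(s-1)\sqrt N}P!,\qquad\text{and}\qquad (N-q)!\leq(3/N)^qN!\quad\text{for }0\leq q\leq N.
\end{equation}
The first follows from $\binom{a+b}{a}\geq2^{\min(a,b)}$. The second holds because the geometric mean of the $q$ largest factors of $N!$ is at least $(N!)^{1/N}\geq N/3$.

Both theorems will be reduced to the following situation.

\begin{prop}\label{prop:end}
Suppose that $V$ is the span of a single cluster, or that there is a standard block of dimension at least $N-1$. Then either $|G|\leq T$, or $G$ is $A_{N+1}$ or $S_{N+1}$ and $\gcd(d-1,N+1)=1$.
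\end{prop}
\begin{proof}
A cluster that spans $V$ is good by Lemma \ref{lem:bad}. In that case $|D|\leq w^{N-1}$, so $|G|\leq T$. If $V$ is itself a standard block, then $G$ is $A_{N+1}$ or $S_{N+1}$, and $A_{N+1}\subset\wt G$ fixes $F$. Proposition \ref{prop:gcd}(ii) then gives $\gcd(d-1,N+1)=1$.

Suppose that $V$ is the sum of a standard block $W$ and a line with coordinate $y$. Then $|G|\leq N!\,|D|$. An element of $D$ has a lift that is trivial on $W$ and multiplies $y$ by some $\alpha$. Comparing multiplicities of eigenvalues, as in Lemma \ref{lem:cluster}(iii), shows that $\alpha\in k$. The lift fixes $F$, because $X$ contains no hyperplane and so $F|_W\neq0$. The coefficient of $y^{d-1}$ in $F$ is a linear form on $W$ that $\wt G$ preserves up to scalars, so it is zero. By smoothness $F$ contains $y^d$, and so $\alpha^d=1$. Thus $|G|\leq w\,N!\leq T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
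\begin{proof}
Examples \ref{ex:fermat} and \ref{ex:clebsch} and Proposition \ref{prop:gcd}(i) show that the orders in the table are lower bounds. Also $(N+1)!<T$ when $w>1$. It therefore suffices to show that if $|G|\geq T$, then Proposition \ref{prop:end} applies.

Take $\tau$ to be the identity, so that $t=0$ and $j=N-P$. Put $C=d$, or $C=C(k)$ when proving the last assertion of the theorem. We assume $N\geq c_0C^4$ with $c_0$ sufficiently large. By Lemma \ref{lem:diagonal}, we have $|D_0|\leq C^{s+j-1}$ and $w'\leq C$.

If $s=0$, then Proposition \ref{prop:bound} gives $|G|\leq(cC\sqrt N)^N<N!$. So $s\geq1$. The good clusters contribute at most $w^{N-1}$ to the product $\prod\nu_\Delta^{|\Delta|-1}$, and the bad ones contribute at most $C^{j+2s}$ by Lemma \ref{lem:bad}. Proposition \ref{prop:bound} and \eqref{eq:factorials} give
\[
1\leq\frac{|G|}{T}\leq s!\,(N+1)^sC^{3s}\,2^{-(s-1)\sqrt N}\Bigl(\frac{cC^2}{\sqrt N}\Bigr)^j\leq N^{3s}\,2^{-(s-1)\sqrt N}\,2^{-j}.
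\]
Hence $s=1$ and $j\leq3\log_2N$.

\textbf{Case 1}: The large part is the span of a cluster. The cluster has $N-j$ lines, so it is good by Lemma \ref{lem:bad}. Then $|G|/T\leq(cC/\sqrt N)^j$, which forces $j=0$.

\textbf{Case 2}: The large part is a standard block. Using $\rho\leq c^jj!$, we get $|G|\leq(N-j+1)!\,(cCj)^j$. If $j\geq2$, then $j-1\geq j/2$, and \eqref{eq:factorials} gives
\[
\frac{|G|}{N!}\leq\Bigl(\frac{cCj}{\sqrt N}\Bigr)^j<1,
\]
because $C\leq N^{1/4}$ and $j\leq3\log_2N$. So $j\leq1$.

In both cases Proposition \ref{prop:end} applies.
\end{proof}

\section{Real Hypersurfaces}

Let $k=\RR$, and take $\tau$ to be complex conjugation in Section \ref{sec:blocks}. As over $\QQ$, we have $w=2$ for even $d$ and $w=1$ for odd $d$. Put
\[
Q=(2d)^mm!,\qquad \alpha=\frac{wN}{e},\qquad \beta=\sqrt{\frac{dN}{e}},\qquad \gamma=\max(\alpha,\beta),\qquad L=\max(N,\sqrt{dN}),
\]
where $m=\lfloor N/2\rfloor$. The numbers $\alpha$ and $\beta$ are roughly the $N$th roots of $T$ and $Q$.

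A residual double cell has dimension at least $4$. So Lemma \ref{lem:diagonal}(iii) gives
\begin{equation}\label{eq:realD}
|D_0|\leq2^{s+j}d^{\,t+\lfloor j/4\rfloor}.
\end{equation}

\begin{prop}\label{prop:real}
Suppose $|G|\geq\max(T,Q)$. Then $j\leq25$, and one of the following holds.
\begin{itemize}
\item[(i)] $s=0$.
\item[(ii)] $s=1$, $t\leq20\log N$, and $d<w^2N/2$.
\end{itemize}
\end{prop}
\begin{proof}
Every $\nu_\Delta$ is at most $2$. If $d$ is odd, then $\nu_\Delta=2$ only for bad clusters. For either parity, Lemma \ref{lem:bad} therefore gives
\[
\prod_\Delta\nu_\Delta^{|\Delta|-1}\leq4^s\,w^P\,2^{\min(P,N-P)}.
\]
Let $\theta=1$ if $s\leq1$, and let $\theta=2^{-\sqrt N/2}$ otherwise. Note that $N^{1/2}d^{1/4}\leq L^{3/4}$. From Proposition \ref{prop:bound}, \eqref{eq:factorials} and \eqref{eq:realD} we obtain
\[
|G|\leq N^2\,\theta\cdot2^{\min(P,N-P)}\,w^PP!\cdot(2d)^tt!\cdot(cL^{3/4})^j .
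\]
For $0\leq a\leq N$ we have $a!\leq N(a/e)^a$, with the convention $0^0=1$. We also have $2^{\min(P,N-P)}(P/N)^P\leq1$. This is clear for $P\leq N/2$, and for $P\geq N/2$ it follows from the convexity of $x\log x$ on $[1/2,1]$. Hence
\[
|G|\leq N^4\,\theta\,\alpha^P\beta^{2t}\,(2t/N)^t\,(cL^{3/4})^j .
\]
On the other hand, $a!\geq(a/e)^a$ gives $T\geq\alpha^N/2$ and $Q\geq\beta^N/\sqrt{dN}$. So $|G|\geq\gamma^N/L$. Since $\gamma\geq L/e$ and $N=P+2t+j$, we conclude that
\begin{equation}\label{eq:master}
L^{-5}\leq\theta\cdot(\alpha/\gamma)^P\cdot(2t/N)^t\cdot L^{-j/5}.
\end{equation}
Each of the four factors on the right is at most $1$, so each is at least $L^{-5}$. The fourth factor gives $j\leq25$.

Assume that $s\geq1$, so that $P\geq\sqrt N$. If $L\geq N^2$, then $\alpha/\gamma\leq eN/L\leq L^{-1/3}$, and the second factor is too small. So $L<N^2$, and each factor in \eqref{eq:master} is at least $N^{-10}$. The first factor now gives $s=1$.

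The third factor is at most $(1-P/N)^t\leq\exp(-tP/N)$, so $tP\leq10N\log N$. As $P\geq\sqrt N$, this forces $t<N/5$. Then $P\geq N/2$, and so $t\leq20\log N$. Finally, if $d\geq w^2N/2$, then $\beta^2/\alpha^2\geq e/2$. The second factor is then at most $(2/e)^{N/4}$, which is again too small.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:real}}
\begin{proof}
Example \ref{ex:dihedral} and the inclusion $\QQ\subset\RR$ give the lower bound. For the upper bound we may assume $|G|\geq\max(T,Q)$. By Theorem \ref{thm:main} for $\QQ$, it suffices to show that $|G|\leq Q$ or that Proposition \ref{prop:end} applies. We go through the cases allowed by Proposition \ref{prop:real}.

\textbf{Case 1}: $s=0$. Here $N=2t+j$ with $j\leq25$, so $m-t=\lfloor j/2\rfloor$. Proposition \ref{prop:bound} and \eqref{eq:realD} give
\[
\frac{|G|}{Q}\leq\frac{c\,d^{\lfloor j/4\rfloor}}{(2dt)^{\lfloor j/2\rfloor}},
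\]
which is less than $1$ if $j\geq2$. So $V$ consists of $m$ planes and at most one line. By Lemma \ref{lem:diagonal}(iii) we have $|D|\leq d^m$, and therefore $|G|\leq2^mm!\,|D|\leq Q$.

In the remaining cases $s=1$ and $d<2N$. Put $q=N-P=2t+j$, so that $q\leq c\log N$. For $q\geq1$, Proposition \ref{prop:bound} and \eqref{eq:realD} give
\begin{equation}\label{eq:rest}
2^tt!\,|D_0|\,\rho\leq(cq)^q\,N^{t+\lfloor j/4\rfloor}\leq(cq)^q\,N^{\lfloor q/2\rfloor}.
\end{equation}

\textbf{Case 2}: The large part is the span of a cluster. The cluster is good by Lemma \ref{lem:bad}. If $q\geq1$, then \eqref{eq:factorials} and \eqref{eq:rest} give $|G|/T\leq(cq/\sqrt N)^q<1$. So $q=0$, and Proposition \ref{prop:end} applies.

\textbf{Case 3}: The large part is a standard block. If $q\geq2$, then \eqref{eq:factorials} and \eqref{eq:rest} give
\[
\frac{|G|}{N!}\leq(cq)^q\,N^{t+\lfloor j/4\rfloor-(q-1)} .
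\]
The exponent of $N$ is at most $-q/4$ unless $t=1$ and $j=0$. Outside that case the right side is less than $1$, which contradicts $|G|\geq T$. If $t=1$ and $j=0$, then $V$ is the sum of a standard block of dimension $N-2$ and a plane. Lemma \ref{lem:diagonal}(iii) gives $|D|\leq d$, so
\[
|G|\leq2d\,(N-1)!<w^2N!\leq T,
\]
which is again a contradiction. Hence $q\leq1$, and Proposition \ref{prop:end} applies.
\end{proof}

\end{document}
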